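\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\CK}{\mathcal K}
\newcommand{\CM}{\mathcal M}
\newcommand{\CT}{\mathcal T}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\bSigma}{\overline\Sigma}
\newcommand{\m}{\mathbf m}
\newcommand{\st}{\,\big\vert\,}
\newcommand{\muT}{\mu_{\mathrm{Thu}}}
\newcommand{\vol}{\operatorname{vol}_{\mathrm{wp}}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\I}{i}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title{Geodesic Currents, Shadows and Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

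\begin{abstract}
Rafi and Souto found the asymptotic number of mapping classes which take a given filling current into a large sublevel set of a homogeneous function. We give a short proof of their theorem, constant included, for surfaces with or without boundary. It rests on a packing inequality obtained by comparing Fenchel-Nielsen and Dehn-Thurston coordinates. It uses neither an earlier curve counting theorem nor the classification of invariant measures on the space of measured laminations.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma$ be the interior of a compact, connected, orientable surface $\bSigma$ with genus $g$, with $n$ boundary components and with $\chi(\bSigma)<0$. Set $d=6g+2n-6$. We consider the actions of the mapping class group $\Map=\Map(\Sigma)$ on the space $\CC$ of geodesic currents on $\bSigma$, on its subspace $\ML$ of measured laminations, and on the Teichm\"uller space $\CT$ of complete finite area hyperbolic metrics on $\Sigma$. The second action preserves the Thurston measure $\muT$ and the third preserves the Weil-Petersson volume $\vol$ (see \S\ref{sec:currents} for conventions).

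If $f$ is a continuous homogeneous function which is positive on $\ML\setminus\{0\}$, put
\[
m(f)=\muT\big(\{\lambda\in\ML\st f(\lambda)\le 1\}\big)\in(0,\infty).
\]
This number is denoted by $m(\alpha)$ when $f=\I(\alpha,\cdot)$ is the intersection number with a filling current $\alpha$, and by $m(X)$ when $f=\ell_X$ is the length function of $X\in\CT$. Integrating over the moduli space $\CM=\CT/\Map$ gives the constant
\[
\m_\Sigma=\int_\CM m(X)\,d\vol .
\]
The goal of this note is a short proof of the following result from \cite{RS}.

\begin{main}[Rafi-Souto]
Let $\alpha\in\CC$ be filling and compactly supported, and let $f\colon\CC\to[0,\infty)$ be continuous, homogeneous, and positive on $\ML\setminus\{0\}$. Then
\[
\lim_{L\to\infty}\frac{\#\{\phi\in\Map\st f(\phi(\alpha))\le L\}}{L^{d}}
=\frac{m(\alpha)\,m(f)}{\m_\Sigma}.
\]
\end{main}

The proof in \cite{RS} builds on three substantial results. The first is Mirzakhani's count of the filling curves of a given type \cite{M16}, obtained from the dynamics of the earthquake flow. The second is the theorem of Erlandsson and Souto \cite{ES16} that rescaled orbits of non-simple curves accumulate only on multiples of $\muT$, obtained from a combinatorial comparison with simple multicurves. The third is the classification of locally finite invariant measures on $\ML$ \cite{LM,Ham}. Erlandsson and Souto have since given a more elementary proof of the first result \cite{book}, and a short derivation of it from the count of simple curves \cite{ESall}. Both go through the second result. There is also an effective count of filling curves on closed surfaces, due to Arana-Herrera \cite{Arana} and based on Teichm\"uller dynamics.

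We use none of these results, nor the count of simple curves. The only dynamics we need are two classical facts: $\muT$ is ergodic, and almost every lamination is uniquely ergodic.

\subsection*{Convergence of measures}
As in \cite{RS}, what we really study are the measures
\[
\nu_\alpha^L=\frac1{L^d}\sum_{\phi\in\Map}\delta_{\frac1L\phi(\alpha)} .
\]

\begin{thm}[Rafi-Souto]\label{key}
If $\alpha$ is a compactly supported filling current, then
\[
\lim_{L\to\infty}\nu_\alpha^L=\frac{m(\alpha)}{\m_\Sigma}\,\muT
\]
in the weak-*-topology.
\end{thm}

Our strategy is the one Mirzakhani used for simple curves \cite{M08}. One shows that every accumulation point is absolutely continuous, hence a multiple $c\cdot\muT$ by ergodicity, and one finds $c$ by integrating over moduli space. Both steps require an upper bound on the number of orbit points. For a simple curve such a bound is available because the orbit consists of integer points of $\ML$. The orbit of a filling current does not even meet $\ML$, and we need a substitute.

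Define the \emph{shadow} of a current $\beta$ to be
\[
\Sh(\beta)=\big\{\eta\in\ML\st \I(\eta,\lambda)\le\I(\beta,\lambda)\text{ for all }\lambda\in\ML\big\},
\]
and let $\Sh(A)=\bigcup_{\beta\in A}\Sh(\beta)$ for a set $A$ of currents. The substitute is the inequality
\[
\#\{\phi\in\Map\st\phi(\alpha)\in A\}\le C\cdot\muT(\Sh(A))
\]
of Lemma \ref{packing}. It holds because there is a volume preserving map $\CT\to\ML$ (Proposition \ref{Phi}) which sends the translate by $\phi$ of a fixed ball into a fixed multiple of $\Sh(\phi(\alpha))$. This one inequality gives precompactness and absolute continuity (Proposition \ref{sublimit}), and it also allows us to integrate over moduli space (Lemma \ref{uniform}).

\subsection*{Further comments}
Besides the scheme of \cite{M08}, several ideas below are borrowed. The use of measures on $\CC$, and the reason why their limits live on $\ML$, come from \cite{ES16,RS}. The volume computation in Corollary \ref{volume}, and the final exchange of the roles of two filling currents, are adapted from \cite{RS}. Proposition \ref{Phi} is a version of the comparison underlying Thurston's compactification \cite[Expos\'e 8]{FLP}; see \cite{Papa} for its analogue in shearing coordinates. We prove it here, allowing cusps, by means of the orthogeodesic foliation studied in \cite{CF}. Thickening orbit points to balls is a standard device in lattice counting, used also in \cite{M16}. What seems to be new is Lemma \ref{packing}, together with its two applications.

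\section{Currents and laminations}\label{sec:currents}

Here we list the standard facts that we will use. We assume that $d>0$. For a pair of pants, $\CT$ and $\ML$ are points and both sides of the formula in the Main Theorem equal the order of the finite group $\Map$.

\subsection*{Currents}
See \cite{Bon86,Bon88,book} for the following material. The space $\CC$ is a locally compact, second countable, metrizable cone with compact projectivization. Hence, on any closed subcone, a continuous homogeneous function which vanishes only at $0$ has compact sublevel sets. The intersection pairing $\I$ is continuous, symmetric, bilinear and $\Map$-invariant. The subcone $\ML$ is the closure of the set of weighted, non-peripheral, simple closed geodesics.

For $K\subset\Sigma$ compact, the currents carried by geodesics contained in $K$ form a closed cone $\CC_K$. A current is \emph{compactly supported} if it lies in some $\CC_K$.
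\begin{itemize}
\item The space $\ML$ is contained in some $\CC_K$, and so is the $\Map$-orbit of any compactly supported current.
\item A compactly supported current $\beta$ belongs to $\ML$ if and only if $\I(\beta,\beta)=0$.
\item For $X\in\CT$, the length $\ell_X$ extends to a continuous homogeneous function on each $\CC_K$, vanishing only at $0$. Length is jointly continuous on $\CT\times\ML$.
\end{itemize}
The only property of a \emph{filling} current $\alpha$ that we use is that $\I(\alpha,\lambda)>0$ for all $\lambda\in\ML\setminus\{0\}$.

Fix from now on a compactly supported filling current $\alpha$, and a finite sum $\sigma$ of distinct non-peripheral simple closed curves which together fill $\Sigma$. Let $\CK$ be the smallest closed $\Map$-invariant cone containing $\alpha$, $\sigma$ and $\ML$. It is contained in some $\CC_K$. We regard $\nu_\alpha^L$, $\nu_\sigma^L$ and $\muT$ as measures on $\CK$. Since $\CK$ is closed, convergence on $\CK$ implies convergence on $\CC$. Whatever we prove for $\alpha$ applies to $\sigma$ as well.

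\subsection*{Coordinates and volumes}
Fix a pants decomposition $P=a_1\cup\dots\cup a_{d/2}$, and let $\Omega\subset\ML$ be the cone of those $\eta$ for which all the numbers $x_i=\I(\eta,a_i)$ are positive. It has full measure. Each $\eta\in\Omega$ is represented by a measured foliation in \emph{normal form}: it is transverse to $P$, and its regular leaves cross each pair of pants in bands of parallel essential arcs. This system of measured bands is unique up to isotopy. The widths of the bands are determined by the $x_i$, and the gluing along $a_i$ by a twist $t_i\in\BR$. These \emph{Dehn-Thurston coordinates} $(x_i,t_i)$ identify $\Omega$ with $(\BR_{>0}\times\BR)^{d/2}$; see \cite{FLP,PH}. The Fenchel-Nielsen coordinates $(\ell_i,\tau_i)$ identify $\CT$ with the same space.

As in \cite{RS}, the two volumes are normalized by the Weil-Petersson and Thurston symplectic forms. In coordinates,
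\begin{equation}\label{eq:volumes}
\vol=\prod d\ell_i\,d\tau_i\qquad\text{and}\qquad\muT=\prod dx_i\,dt_i .
\end{equation}
The first formula is Wolpert's \cite{Wol}; for the second see \cite{MT} and \cite[\S2]{AA}. We have $\muT(tA)=t^d\muT(A)$ for all $t>0$. Integrals over $\CM$ are meant in the orbifold sense, so that
\begin{equation}\label{eq:unfold}
\int_\CM\sum_{\phi\in\Map}h(\phi(X))\,d\vol=\int_\CT h\,d\vol
\end{equation}
for every measurable $h\ge0$, even when $\Map$ does not act faithfully on $\CT$.

\subsection*{The Thurston measure}
We need three properties of $\muT$.
\begin{itemize}
\item[(T1)] It is ergodic under $\Map$ \cite{Mas85}. Thus every invariant Radon measure which is absolutely continuous with respect to $\muT$ is a multiple of $\muT$.
\item[(T2)] Almost every $\eta\in\ML$ is maximal and uniquely ergodic \cite{Mas82,Veech,Rees}. For such $\eta$, every $\lambda\in\ML$ with $\I(\eta,\lambda)=0$ is a multiple of $\eta$.
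\item[(T3)] The function $X\mapsto m(X)$ is continuous, and $\m_\Sigma<\infty$ \cite[Proposition 3.2 and Theorem 3.3]{M08}. Finiteness comes from a direct estimate in the above coordinates and does not depend on the counting theorem of that paper.
\end{itemize}

\section{Weil-Petersson volume and shadows}

In this section we compare $\CT$ with $\ML$ and deduce the packing inequality.

\begin{prop}\label{Phi}
There is a homeomorphism $\Phi\colon\CT\to\Omega$ such that:
\begin{enumerate}
\item[(a)] $\Phi$ takes $\vol$ to $\muT$.
\item[(b)] $\I(\Phi(X),\lambda)\le\ell_X(\lambda)$ for all $X\in\CT$ and $\lambda\in\ML$.
\item[(c)] If $\eta\in\Omega$ and $X_L=\Phi^{-1}(L\eta)$, then $\lim_{L\to\infty}\frac1L\ell_{X_L}(\gamma)=\I(\eta,\gamma)$ for every simple closed curve $\gamma\in\ML$.
\end{enumerate}
\end{prop}

\begin{proof}
Realize $P$ by geodesics in $X$, and let $S\subset X$ be the set of points with more than one shortest path to $P$. It is a finite geodesic graph, possibly with edges running into the cusps. On $X\setminus S$ we use as local coordinates the signed distance $r$ to $P$ and the arc length parameter $s$ of the closest point of $P$. The metric is then
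\begin{equation}\label{eq:fermi}
dr^2+\cosh^2(r)\,ds^2 .
\end{equation}
Foliate $X\setminus S$ by the segments on which $s$ is constant, with transverse measure $|ds|$. The measures on the two sides of an edge of $S$ match, because the reflection in a lift of that edge exchanges the two closest lifts of $P$. We thus get a measured foliation of $X$, and we let $\Phi(X)$ be the corresponding lamination. The leaves through an edge of $S$ form a band across a pair of pants, and they are essential because their lifts join distinct lifts of $P$. So the foliation is in normal form.

(a) The transverse measure induces arc length on $P$, so $x_i=\ell_i$. The foliation of each pair of pants depends only, and continuously, on its boundary lengths. Changing $\tau_i$ reglues the foliated pants with a shift along $a_i$, and so changes $t_i$ by the same amount. In coordinates we therefore have $\Phi(\ell,\tau)=(\ell,\tau+u(\ell))$, where the continuous function $u$ accounts for the choice of origin of the twists. This map is a homeomorphism, and it preserves volume by \eqref{eq:volumes}.

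(b) By \eqref{eq:fermi}, the transverse measure of a path is at most its length. This gives (b) for weighted simple curves, and these are dense in $\ML$.

(c) Given $\epsilon>0$, represent $\gamma$ in $X_1$ by a curve of transverse measure less than $\I(\eta,\gamma)+\epsilon$ which is transverse to $S$ and misses its vertices. Say that it meets $S$ in $k$ points. Project its pieces in $X_1\setminus S$ to $P$ along the leaves, and join consecutive projections by the leaves through those $k$ points. The result is homotopic to $\gamma$. It consists of paths in $P$ of total length less than $\I(\eta,\gamma)+\epsilon$, and of $k$ leaves, each in the interior of a band.

By uniqueness of the normal form, the bands of $X_L$ are those of $X_1$ with the measure multiplied by $L$. Hence $\gamma$ is represented in $X_L$ by paths in $P$ of total length less than $L(\I(\eta,\gamma)+\epsilon)$ and by $k$ leaves. For large $L$, each of these leaves is a side of a sub-band of width $1$. That sub-band lies in a pair of pants, so it has area at most $2\pi$. By \eqref{eq:fermi}, its area is at least the integral with respect to $s$ of the lengths of its leaves. One of its leaves thus has length at most $2\pi$, and the original leaf is homotopic, relative to its endpoints, to a path of length at most $2\pi+2$. Together with (b), this shows that
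\[
L\I(\eta,\gamma)\le\ell_{X_L}(\gamma)\le L\big(\I(\eta,\gamma)+\epsilon\big)+k(2\pi+2)
\]
for all large $L$. Since $k$ does not depend on $L$, we get (c).
\end{proof}

\begin{cor}\label{volume}
We have $\displaystyle\lim_{L\to\infty}L^{-d}\vol\big(\{X\in\CT\st\ell_X(\sigma)\le L\}\big)=m(\sigma)$.
\end{cor}

\begin{proof}
By (a), the quantity inside the limit is the Thurston measure of
\[
B_L=\{\eta\in\Omega\st\ell_{\Phi^{-1}(L\eta)}(\sigma)\le L\}.
\]
Recall that $\sigma$ is a sum of simple curves. By (b), we have $\I(\eta,\sigma)\le1$ for all $\eta\in B_L$. By (c), every $\eta\in\Omega$ with $\I(\eta,\sigma)<1$ lies in $B_L$ for all large $L$. Since $\Omega$ has full measure and the level set $\{\I(\cdot,\sigma)=1\}$ is null by homogeneity, dominated convergence gives $\muT(B_L)\to m(\sigma)$.
\end{proof}

We turn to shadows. Clearly $\Sh(t\beta)=t\Sh(\beta)$ for $t>0$. The condition $\eta\in\Sh(\beta)$ is closed in the pair $(\eta,\beta)$, and it implies that $\I(\eta,\sigma)\le\I(\beta,\sigma)$. It follows that $\Sh(0)=\{0\}$, that compact sets have compact shadows, and that
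\begin{equation}\label{eq:nested}
\bigcap_k\Sh(A_k)=\Sh\Big(\bigcap_kA_k\Big)\quad\text{for compact sets }A_1\supset A_2\supset\cdots.
\end{equation}

\begin{lem}\label{packing}
There is $C=C(\alpha)$ such that for every compact set $A\subset\CK$ we have
\[
\#\{\phi\in\Map\st\phi(\alpha)\in A\}\le C\cdot\muT(\Sh(A)).
\]
\end{lem}

\begin{proof}
Choose a compact set $U\subset\CT$ of positive volume. Since $\alpha$ is filling and $\ML$ is projectively compact, there is $b>0$ with $\ell_Y(\lambda)\le b\I(\alpha,\lambda)$ for all $Y\in U$ and $\lambda\in\ML$. For such $Y$ and $\lambda$, and for any $\phi\in\Map$, Proposition \ref{Phi}(b) gives
\[
\I\big(\Phi(\phi(Y)),\lambda\big)\le\ell_{\phi(Y)}(\lambda)=\ell_Y(\phi^{-1}(\lambda))\le b\I(\phi(\alpha),\lambda).
\]
In other words, $\Phi(\phi(U))\subset b\Sh(\phi(\alpha))$. All the sets $\Phi(\phi(U))$ have measure $\vol(U)$. Since $\Phi$ is injective and $\Map$ acts properly discontinuously on $\CT$, there is $q$ such that no point lies in $\Phi(\phi(U))$ for more than $q$ elements $\phi$. Summing over those $\phi$ with $\phi(\alpha)\in A$, we get
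\[
\#\{\phi\in\Map\st\phi(\alpha)\in A\}\cdot\vol(U)\le q\,b^d\,\muT(\Sh(A)).\qedhere
\]
\end{proof}

\section{Limits of the counting measures}

This section contains the proof of Theorem \ref{key}. We begin by identifying the accumulation points of the family $(\nu_\alpha^L)$ up to a constant.

\begin{prop}\label{sublimit}
Every sequence tending to $\infty$ has a subsequence $(L_j)$ such that $\nu_\alpha^{L_j}\to c\cdot\muT$ for some $c\ge0$.
\end{prop}

\begin{proof}
Lemma \ref{packing}, applied to $LA$, shows that
\begin{equation}\label{eq:bound}
\nu_\alpha^L(A)\le C\cdot\muT(\Sh(A))<\infty
\end{equation}
for every compact $A\subset\CK$ and every $L>0$. So a subsequence $\nu_\alpha^{L_j}$ converges to a Radon measure $\nu$, which is $\Map$-invariant. On the support of $\nu_\alpha^L$, the continuous function $\beta\mapsto\I(\beta,\beta)$ equals $\I(\alpha,\alpha)/L^2$. It therefore vanishes on the support of $\nu$, which means that $\nu$ is a measure on $\ML$.

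We claim that \emph{$\nu(Z)=0$ for every scale invariant Borel set $Z\subset\ML$ with $\muT(Z)=0$}. It suffices to show that $\nu(A)=0$ for every compact $A\subset Z$. Let $A_k$ be compact neighborhoods of $A$ in $\CK$ decreasing to $A$. By \eqref{eq:bound},
\[
\nu(A)\le\liminf_{j\to\infty}\nu_\alpha^{L_j}(A_k)\le C\cdot\muT(\Sh(A_k)),
\]
and so $\nu(A)\le C\cdot\muT(\Sh(A))$ by \eqref{eq:nested}. Suppose now that $\lambda\in A$ and that $\eta\in\Sh(\lambda)$ is non-zero. Then $\lambda\ne0$ and $\I(\eta,\lambda)\le\I(\lambda,\lambda)=0$. If $\eta$ is as in (T2), it is thus a positive multiple of $\lambda$ and belongs to $Z$. Hence $\muT(\Sh(A))\le\muT(Z)=0$, and the claim follows.

To deal with arbitrary null sets we average along rays. For $\epsilon>0$ consider the $\Map$-invariant Radon measure
\[
\nu_\epsilon(B)=\frac1\epsilon\int_1^{1+\epsilon}\nu(t^{-1}B)\,dt
=\frac1\epsilon\int_\ML\Leb\big(\{t\in[1,1+\epsilon]\st t\lambda\in B\}\big)\,d\nu(\lambda).
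\]
If $B$ is a Borel set with $\muT(B)=0$, then $\muT(t^{-1}B)=0$ for all $t>0$. By Fubini's theorem, the scale invariant Borel set
\[
Z=\big\{\lambda\in\ML\st\Leb(\{t>0\st t\lambda\in B\})>0\big\}
\]
is $\muT$-null. The claim gives $\nu(Z)=0$, and so $\nu_\epsilon(B)=0$. By (T1), $\nu_\epsilon$ is a multiple of $\muT$. The same is then true of $\nu$, which is the weak-*-limit of $\nu_\epsilon$ as $\epsilon\to0$.
\end{proof}

Next we translate convergence of measures into counting.

\begin{lem}\label{count}
Suppose that $L_j\to\infty$ and $\nu_\alpha^{L_j}\to c\cdot\muT$. If $f\colon\CK\to[0,\infty)$ is continuous, homogeneous, and positive on $\ML\setminus\{0\}$, then
\[
\lim_{j\to\infty}L_j^{-d}\,\#\{\phi\in\Map\st f(\phi(\alpha))\le L_j\}=c\cdot m(f).
\]
\end{lem}

\begin{proof}
Replacing $f(\beta)$ by $\max\{f(\beta),\sqrt{\I(\beta,\beta)}\}$ does not change $m(f)$, and it does not change the count once $L_j^2\ge\I(\alpha,\alpha)$. So we may assume that $f$ is positive on $\CK\setminus\{0\}$. Then $\{f\le1\}$ is compact. Its boundary lies in $\{f=1\}$, which is null because $\muT(\{f\le t\})=t^dm(f)$ is continuous in $t$. It follows that $\nu_\alpha^{L_j}(\{f\le1\})\to c\cdot m(f)$, as asserted.
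\end{proof}

To find $c$ we will integrate over moduli space the function
\[
N(X,L)=\#\{\phi\in\Map\st\ell_X(\phi(\sigma))\le L\}.
\]
A second application of Lemma \ref{packing} provides the necessary domination.

\begin{lem}\label{uniform}
There is $C'$ such that $N(X,L)\le C'\,m(X)\,L^d$ for all $X\in\CT$ and $L>0$.
\end{lem}

\begin{proof}
We first recall the proof of the well-known inequality
\begin{equation}\label{eq:length}
\ell_X(\eta)\le2\I(\eta,\sigma)\,\ell_X(\sigma)\qquad\text{for all }X\in\CT\text{ and }\eta\in\ML.
\end{equation}
By density and homogeneity, we may assume that $\eta$ is a simple closed geodesic. The inequality is clear if $\eta$ is a component of $\sigma$. Otherwise, the geodesic representative of $\sigma$ cuts $\eta$ into at most $\I(\eta,\sigma)$ simple arcs, each in a disk or a once-punctured disk of perimeter at most $2\ell_X(\sigma)$. Each arc is homotopic, relative to its endpoints, to a path going at most once around that perimeter. This proves \eqref{eq:length}. By equivariance, it also holds with $\phi(\sigma)$ in place of $\sigma$.

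Now let $A$ be the finite set of all $\phi(\sigma)$ with $\ell_X(\phi(\sigma))\le L$. If $\eta$ lies in the shadow of $\phi(\sigma)\in A$, then, as $\phi(\sigma)$ is a sum of simple curves,
\[
\I(\eta,\phi(\sigma))\le\I(\phi(\sigma),\phi(\sigma))=\I(\sigma,\sigma).
\]
By \eqref{eq:length}, we have $\ell_X(\eta)\le2\I(\sigma,\sigma)L$ for every $\eta\in\Sh(A)$. Lemma \ref{packing} now gives
\[
N(X,L)\le C(\sigma)\cdot\muT(\Sh(A))\le C(\sigma)\cdot\big(2\I(\sigma,\sigma)L\big)^d\,m(X).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
By Proposition \ref{sublimit}, we only have to show that if $L_j\to\infty$ and $\nu_\alpha^{L_j}\to c\cdot\muT$, then $c=m(\alpha)/\m_\Sigma$.

Assume first that $\alpha=\sigma$. Lemma \ref{count} with $f=\ell_X$ shows that $L_j^{-d}N(X,L_j)\to c\cdot m(X)$ for every $X\in\CT$. By Lemma \ref{uniform} and (T3), the dominated convergence theorem applies on $\CM$. Using \eqref{eq:unfold} and Corollary \ref{volume}, we get
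\[
c\cdot\m_\Sigma=\lim_{j\to\infty}\int_\CM\frac{N(X,L_j)}{L_j^d}\,d\vol
=\lim_{j\to\infty}\frac{\vol\big(\{X\in\CT\st\ell_X(\sigma)\le L_j\}\big)}{L_j^d}=m(\sigma).
\]
This proves the theorem for $\sigma$.

For general $\alpha$, the substitution $\phi\mapsto\phi^{-1}$ gives
\[
\#\{\phi\in\Map\st\I(\sigma,\phi(\alpha))\le L_j\}=\#\{\phi\in\Map\st\I(\alpha,\phi(\sigma))\le L_j\}.
\]
Divide by $L_j^d$ and apply Lemma \ref{count} to both sides. The left side tends to $c\cdot m(\sigma)$ and, by the case just treated, the right side tends to $\frac{m(\sigma)}{\m_\Sigma}\cdot m(\alpha)$. Hence $c=m(\alpha)/\m_\Sigma$.
\end{proof}

\section{Proof of the Main Theorem}

Let $\alpha$ and $f$ be as in the statement, and let $(L_j)$ be any sequence tending to $\infty$. By Theorem \ref{key}, the hypothesis of Lemma \ref{count} holds with $c=m(\alpha)/\m_\Sigma$. Applying that lemma to the restriction of $f$ to $\CK$, we obtain
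\[
\lim_{j\to\infty}\frac{\#\{\phi\in\Map\st f(\phi(\alpha))\le L_j\}}{L_j^{d}}=\frac{m(\alpha)\,m(f)}{\m_\Sigma}.
\]
Since the sequence was arbitrary, the Main Theorem follows. \qed

\begin{thebibliography}{99}

\bibitem{Arana} F. Arana-Herrera, \emph{Effective mapping class group dynamics III: counting filling closed curves on surfaces}, Camb. J. Math. 12 (2024).

\bibitem{AA} F. Arana-Herrera and J. Athreya, \emph{Square-integrability of the Mirzakhani function and statistics of simple closed geodesics on hyperbolic surfaces}, Forum Math. Sigma 8 (2020).

\bibitem{Bon86} F. Bonahon, \emph{Bouts des vari\'et\'es hyperboliques de dimension 3}, Ann. of Math. 124 (1986).

\bibitem{Bon88} F. Bonahon, \emph{The geometry of Teichm\"uller space via geodesic currents}, Invent. Math. 92 (1988).

\bibitem{CF} A. Calderon and J. Farre, \emph{Shear-shape cocycles for measured laminations and ergodic theory of the earthquake flow}, Geom. Topol. 28 (2024).

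\bibitem{ES16} V. Erlandsson and J. Souto, \emph{Counting curves in hyperbolic surfaces}, Geom. Funct. Anal. 26 (2016).

\bibitem{book} V. Erlandsson and J. Souto, \emph{Mirzakhani's Curve Counting and Geodesic Currents}, Progress in Mathematics 345, Birkh\"auser, 2022.

\bibitem{ESall} V. Erlandsson and J. Souto, \emph{Mirzakhani's curve counting: from simple to all}, arXiv:1904.05091.

\bibitem{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

\bibitem{Ham} U. Hamenst\"adt, \emph{Invariant Radon measures on measured lamination space}, Invent. Math. 176 (2009).

\bibitem{LM} E. Lindenstrauss and M. Mirzakhani, \emph{Ergodic theory of the space of measured laminations}, Int. Math. Res. Not. (2008).

\bibitem{Mas82} H. Masur, \emph{Interval exchange transformations and measured foliations}, Ann. of Math. 115 (1982).

\bibitem{Mas85} H. Masur, \emph{Ergodic actions of the mapping class group}, Proc. Amer. Math. Soc. 94 (1985).

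\bibitem{M08} M. Mirzakhani, \emph{Growth of the number of simple closed geodesics on hyperbolic surfaces}, Ann. of Math. 168 (2008).

\bibitem{M16} M. Mirzakhani, \emph{Counting mapping class group orbits on hyperbolic surfaces}, arXiv:1601.03342.

\bibitem{MT} L. Monin and V. Telpukhovskiy, \emph{On normalizations of Thurston measure on the space of measured laminations}, Topology Appl. 267 (2019).

\bibitem{Papa} A. Papadopoulos, \emph{On Thurston's boundary of Teichm\"uller space and the extension of earthquakes}, Topology Appl. 41 (1991).

\bibitem{PH} R. Penner and J. Harer, \emph{Combinatorics of Train Tracks}, Annals of Mathematics Studies 125, Princeton University Press, 1992.

\bibitem{RS} K. Rafi and J. Souto, \emph{Geodesic currents and counting problems}, Geom. Funct. Anal. 29 (2019).

\bibitem{Rees} M. Rees, \emph{An alternative approach to the ergodic theory of measured foliations on surfaces}, Ergodic Theory Dynam. Systems 1 (1981).

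\bibitem{Veech} W. Veech, \emph{Gauss measures for transformations on the space of interval exchange maps}, Ann. of Math. 115 (1982).

\bibitem{Wol} S. Wolpert, \emph{On the Weil-Petersson geometry of the moduli space of curves}, Amer. J. Math. 107 (1985).

\end{thebibliography}

\end{document}
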